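\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}
\usepackage[T1]{fontenc}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{\mathcal{E}}

\title{$\sigma$CDM with arbitrary couplings. Universe acceleration for every slope of the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The $\sigma$CDM model describes dark energy by two chiral fields
with kinetic interaction $h_{22}=e^{\sqrt{\mu}\ph}$ and potential
$V_0e^{-\sqrt{\lambda}\ph}+V_0e^{-\sqrt{\lambda}\chi}$, in the presence of
matter and radiation. Abbyazov, Chervon and M\"uller integrated it
numerically up to the present epoch for $\mu=1$ and found no transition to
acceleration at $\lambda=10$. Our purpose is to find the late time behavior
for all couplings, and to decide whether the restriction on $\lambda$
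survives when $\mu$ is varied.

We prove that for all $\lambda,\mu>0$ every expanding solution eventually
accelerates forever, and that the deceleration parameter obeys
$(1+q)\ln a\to\min\{3/\mu,\frac12(\sqrt{\lambda/\mu}-1)_+\}$. There are
exactly five asymptotic expansion laws. They range from de Sitter expansion
for $\lambda<\mu$ to $\ln a\propto t^{\mu/(\mu+3)}$ for
$\lambda>(\mu+6)^2/\mu$.

For the initial conditions of the original model, with initially light
fields, we also prove that if $\mu\ge10^3$ then the Universe is already
accelerating at $\Omega_{DE}=0.7$, whatever the value of $\lambda$. Thus, in
contrast with the known non-geodesic attractors, the curvature of the target
space needed for acceleration today does not grow with the slope.}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

If the accelerated expansion of the Universe is driven by scalar fields,
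their potential is usually required to be flat. For one canonical field with
$V\propto e^{-\alpha\ph}$, in reduced Planck units, the late time attractor
accelerates only when $\alpha^2<2$ \cite{CLW}. Transient acceleration today,
after radiation and matter eras, was found numerically to require
$\alpha^2\lesssim3$ \cite{Andriot}. Several canonical fields can lower the
effective slope \cite{LMS}, but for a given number of fields an upper bound on
the slopes remains.

Another option is a curved target space, as in chiral cosmological models
\cite{Chervon}. Abbyazov, Chervon and M\"uller \cite{ACM} studied a model of
this type, called $\sigma$CDM, with a kinetic coupling $\mu$ and a potential
coupling $\lambda$. They integrated the equations from the radiation era to
the present for $\mu=1$ and ten values of $\lambda$. The solution with
$\lambda=10$ did not accelerate, and they excluded $\lambda\ge10$ as a
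description of dark energy. They suggested that varying the other parameters
might remove this restriction, and left the question open.

Most later work on hyperbolic target spaces takes a potential that depends on
$\ph$ only, with a kinetic function that \emph{decreases} as $\ph$ rolls.
There is then a non-geodesic scaling solution \cite{ST,CRS,CDP}, which in the
present notation accelerates if and only if $\mu>4\lambda$. So the curvature
has to grow with the slope. Histories that start from matter domination are
studied in \cite{BCDP,GO}, and a recent fit to data with steep potentials
uses very large kinetic couplings \cite{RH}. Shiu, Tonioni and Tran
\cite{STT} proved late time bounds for all initial data in such models, again
with no potential for the second field.

Potentials for both fields have been treated by dynamical systems methods,
for example in \cite{Pal,GHR}. The work closest to ours is that of
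Licciardello, Rahimy and Zavala \cite{LRZ}. They list the fixed points, and
study their stability, for a family of exponential models that contains the
scalar sector of $\sigma$CDM. The state with $\omega_{DE}=-1$ reached by our
solutions is their point $\mathcal G_\gamma$ at $\gamma=0$. This point lies at
infinity in the target space and is not hyperbolic. Linearization therefore
gives neither its basin of attraction nor the expansion law near it.

It is also well known that a large kinetic coefficient flattens a potential
and can freeze a field, see e.g. \cite{AKLWW,CMS}. This is the mechanism at
work below. What we add is a proof that in $\sigma$CDM it always sets in by
itself, its exact late time rate, and a bound on how early it takes effect.

In the present article we obtain three results.
\begin{enumerate}
\item For all $\lambda,\mu>0$ and all expanding initial data, $q\to-1$
(Theorem~\ref{thm:global}). This holds for a wider class of warped target
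spaces with any number of fields.
\item The leading asymptotics of $H$ and $\ln a$ are determined for every
pair of couplings, including the two borderline cases
(Theorem~\ref{thm:laws}).
\item For the initial conditions of \cite{ACM} the kinetic energy obeys an
explicit bound at all times (Theorem~\ref{thm:bound}). If $\mu\ge10^3$, the
Universe accelerates today for \emph{every} $\lambda$
(Theorem~\ref{thm:today}). This answers the question left in \cite{ACM}.
\end{enumerate}
To our knowledge these results are new. All of them are proved analytically.

The paper is arranged as follows. In sec.\,\ref{sec:model} we write down the
equations and choose variables. In sec.\,\ref{sec:late} we find the late time
behavior, and in sec.\,\ref{sec:today} we treat the present epoch.
Sec.\,\ref{sec:disc} compares the results with the numerical ones of
\cite{ACM}, and sec.\,\ref{sec:concl} lists what remains open.

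\section{Extension of $\sigma$CDM model to arbitrary couplings and times}
\label{sec:model}

We set $8\pi G=1$ and consider the flat Friedmann--Robertson--Walker metric.
The action for the fields and the fluids is
\begin{equation*}
S=\int d^4x\sqrt{-g}\left[-\frac12(\partial\ph)^2-\frac12h\,(\partial\chi)^2
-V\right]+S_{pf},\qquad V=U+W .
\end{equation*}
After constant shifts of the fields, the model of \cite{ACM} has
\begin{equation}
\label{eq:model}
h\equiv h_{22}=e^{m\ph},\qquad U=U_0e^{-\ell\ph},\qquad W=U_0e^{-\ell\chi},
\qquad \ell=\sqrt\lambda,\quad m=\sqrt\mu ,
\end{equation}
with $U_0,\lambda,\mu>0$. The target space is a hyperbolic plane of curvature
$-\mu/4$. A different slope in $W$ can be brought to the form
\eqref{eq:model} by rescaling $\chi$ and shifting both fields, so the results
of sec.\,\ref{sec:late} cover that case as well.

The fluid density is a finite sum $\rho_f=\sum_j\rho_j$, with $\rho_j\ge0$,
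$\rho_j\propto a^{-n_j}$ and $2\le n_j\le6$. Matter has $n_j=3$ and radiation
has $n_j=4$. Negative spatial curvature ($n_j=2$) and Bianchi~I shear
($n_j=6$) enter the equations in the same way and are also allowed in
sec.\,\ref{sec:late}. With $K=\frac12\dot\ph^2+\frac12h\dot\chi^2$, the
Friedmann and field equations are\footnote{These are equivalent to the
equations in cosmic time given in \cite{ACM}. The dimensionless equation for
$\chi$ printed there differs from them by factors of $h_{22}$, and we do not
use it.}
\begin{gather}
3H^2=K+V+\rho_f,\label{eq:fried}\\
\frac{d}{dt}\left(a^3\dot\ph\right)=a^3\left(\frac m2h\dot\chi^2+\ell U\right),
\label{eq:phi}\\
\frac{d}{dt}\left(a^3h\dot\chi\right)=\ell a^3W.\label{eq:chi}
\end{gather}
They imply $\dot K+\dot V=-6HK$, so the dark energy density $K+V$ never
increases.

We use $N=\ln(a/a_i)$ as the time variable, where $a_i$ is the initial scale
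factor, and a prime denotes $d/dN$. Let
\begin{equation*}
x=\ph',\qquad z=\sqrt h\,\chi',\qquad p=h\chi',\qquad
u=\frac U{H^2},\qquad v=\frac W{H^2},
\end{equation*}
and let $\Omega_X$ be the ratio of the energy density $X$ to $3H^2$. Then
\begin{gather}
\frac12(x^2+z^2)+u+v+3\Omega_f=3,\label{eq:constraint}\\
\eps\equiv-\frac{\dot H}{H^2}=1+q=\frac12(x^2+z^2)+\frac12\sum_jn_j\Omega_j ,
\label{eq:eps}
\end{gather}
so $0\le\eps\le3$ and $x^2+z^2\le6$. The evolution equations become
\begin{align}
x'&=-(3-\eps)x+\frac m2z^2+\ell u, & u'&=(2\eps-\ell x)u,\label{eq:xu}\\
p'&=-(3-\eps)p+\ell v, & v'&=(2\eps-\ell\chi')v.\label{eq:pv}
\end{align}
The dark energy fraction and equation of state parameter satisfy
\begin{equation}
\label{eq:omega}
\Omega_{DE}=\Omega_K+\Omega_V,\qquad \omega_{DE}=\frac{K-V}{K+V},\qquad
(1+\omega_{DE})\,\Omega_{DE}=2\Omega_K=\frac{x^2+z^2}3 .
\end{equation}

The initial conditions of \cite{ACM} have $h=1$, $\omega_{DE}=0$ and equal
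contributions of the two fields:
\begin{equation}
\label{eq:data}
\ph=\chi=0,\qquad \dot\ph=\dot\chi=\sqrt{2U_0}\qquad\text{at }N=0 .
\end{equation}
If $\Omega_i$ is the initial value of $\Omega_{DE}$, this means
$x_i=z_i=p_i=\sqrt{3\Omega_i/2}$ and $u_i=v_i=x_i^2/2$. We impose
\eqref{eq:data} only in sec.\,\ref{sec:today}.

\section{Solving $\sigma$CDM equations at late times}
\label{sec:late}

\subsection{Transition to acceleration}

The first result is an analogue of Wald's theorem \cite{Wald} for a potential
whose infimum is zero. It uses only a few properties of \eqref{eq:model}, so
we state it more generally.

\begin{theorem}
\label{thm:global}
Let the target space metric be $d\ph^2+h(\ph)\gamma_{ab}(\chi)d\chi^ad\chi^b$,
where $\gamma$ is a complete Riemannian metric of any dimension, and let
$V=U(\ph)+W(\chi)$. Suppose that $h,U,W$ are smooth and positive, and that for
some constants $\alpha,\beta>0$
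\begin{equation*}
\frac{dh}{d\ph}\ge0,\qquad \lim_{\ph\to+\infty}h=\infty,\qquad
\frac{dU}{d\ph}\le-\alpha U,\qquad |\nabla W|_\gamma\le\beta W .
\end{equation*}
Then every solution with $H_i>0$ exists for all later times, $a\to\infty$, and
\begin{equation*}
\frac W{3H^2}\to1,\qquad \Omega_{DE}\to1,\qquad \omega_{DE}\to-1,\qquad q\to-1 .
\end{equation*}
In particular this holds in the model \eqref{eq:model} for all $\lambda,\mu>0$.
\end{theorem}

\begin{proof}
Put $z^2=h\gamma_{ab}\chi^{a\prime}\chi^{b\prime}$. Equations
\eqref{eq:constraint} and \eqref{eq:eps} are unchanged, and \eqref{eq:phi}
becomes
\begin{equation}
\label{eq:phiineq}
\ddot\ph+3H\dot\ph\ge\alpha U .
\end{equation}
Take the initial time to be $t=0$. Since $0\le\eps\le3$, we have
$H_i/(1+3H_it)\le H\le H_i$, and so $K\le3H_i^2$. On a finite time interval
$\ph$ is therefore bounded, $h$ is bounded away from zero, and $\chi$ travels
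a finite $\gamma$-distance. By completeness the solution is global. The lower
bound on $H$ gives $a\to\infty$.

By \eqref{eq:phiineq}, $a^3\dot\ph$ increases. If it never became positive,
$U$ would stay above its initial value, and \eqref{eq:phiineq} would give
$a^3\dot\ph\to+\infty$, a contradiction. Hence $\dot\ph>0$ at late times. If
$\ph$ were bounded above, we would have $U\ge U_*>0$ and
$\ddot\ph+3H_i\dot\ph\ge\alpha U_*$ at late times. Then
$\dot\ph+3H_i\ph\to\infty$, which is impossible because both terms are
bounded. So $\ph\to\infty$ and $h\to\infty$. Consequently
\begin{equation*}
|(\ln W)'|\le\frac{\sqrt6\,\beta}{\sqrt h}\to0 .
\end{equation*}

Fix $0<\eta<\min\{1/(3\alpha),\alpha/2\}$ and consider $F=\ln v+\eta x$. For
large $N$ we have $x>0$, $x'\ge-3x+\alpha u$ and $|(\ln W)'|\le\eta^2/2$. Using
$3\eta x\le\frac12x^2+\frac92\eta^2\le\eps+\frac92\eta^2$, we get
\begin{equation*}
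F'\ge2\eps-\tfrac12\eta^2-3\eta x+\eta\alpha u\ge\eps+\eta\alpha u-5\eta^2 .
\end{equation*}
Equations \eqref{eq:constraint} and \eqref{eq:eps} give $3-v\le3\eps+u$,
because $n_j\ge2$. Since $3\eta\alpha\le1$, it follows that
\begin{equation*}
F'\ge\eta\alpha(3-v)-5\eta^2 .
\end{equation*}
Let $v_\eta=3-6\eta/\alpha>0$. Whenever $F\le\ln v_\eta$ we have $v\le v_\eta$,
and hence $F'\ge\eta^2$. So $F$ exceeds $\ln v_\eta$ after a finite time and
stays above it. As $x\le\sqrt6$, this gives
$\liminf v\ge v_\eta e^{-\sqrt6\eta}$. Letting $\eta\to0$ we find $v\to3$. All
the other terms in \eqref{eq:constraint} then tend to zero, which gives the
remaining limits.
\end{proof}

\subsection{Expansion laws}

The limit $q\to-1$ does not mean that $H$ tends to a positive constant. To
describe what happens in the model \eqref{eq:model}, put
\begin{equation*}
\kappa=\ell-m,\qquad \lambda_*=\frac{(\mu+6)^2}\mu,\qquad
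\nu=\min\left\{\frac3\mu,\ \frac12\left(\sqrt{\frac\lambda\mu}-1\right)_+\right\},
\end{equation*}
where $(y)_+=\max\{y,0\}$. Note that $\lambda=\lambda_*$ is the same as
$\kappa=6/m$. We write $f\sim g$ if $f/g\to1$ as $N\to\infty$.

\begin{theorem}
\label{thm:laws}
Every expanding solution of the model \eqref{eq:model} satisfies
\begin{equation}
\label{eq:nu}
\lim_{N\to\infty}N(1+q)=\nu .
\end{equation}
More precisely, $3H^2$ and $\ln a$ have the following asymptotics, where $C$
is a positive constant that may depend on the solution.
\begin{center}
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{c|c|c|c}
 & couplings & $3H^2\sim$ & $\ln a\sim\mathrm{const}\,\times$\\ \hline
\textup{I} & $\lambda<\mu$ & $C$ & $t$\\
\textup{II} & $\lambda=\mu$ & $\dfrac{U_0}{\ln N}$ & $t/\sqrt{\ln t}$\\
\textup{III} & $\mu<\lambda<\lambda_*$ &
$\dfrac{6\kappa U_0}{\ell(6-m\kappa)}\left(\dfrac{2\nu}{\lambda N}\right)^{2\nu}$ &
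$t^{2m/(m+\ell)}$\\
\textup{IV} & $\lambda=\lambda_*$ &
$\dfrac{36U_0}{\ell m^3}\left(\dfrac{6}{\lambda\mu N}\right)^{6/\mu}\ln N$ &
$\bigl(t\sqrt{\ln t}\bigr)^{\mu/(\mu+3)}$\\
\textup{V} & $\lambda>\lambda_*$ & $CN^{-6/\mu}$ & $t^{\mu/(\mu+3)}$
\end{tabular}
\end{center}
\end{theorem}

The proof uses the following elementary fact.

\begin{lemma}
\label{lem:adiabatic}
Let $f>0$ with $f'/f\to0$, and let $y'=-Ay+Bf$ with $A\to3$. If $B$ is
bounded, then $y/f$ is bounded. If $B\to B_\infty$, then $y/f\to B_\infty/3$.
\end{lemma}

\begin{proof}
The ratio $Y=y/f$ obeys $Y'=-(A+f'/f)Y+B$, and $A+f'/f\to3$. Both claims
follow by variation of constants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laws}]
By Theorem~\ref{thm:global}, $3H^2\sim W$, $v\to3$, $h\to\infty$, and
$\eps,x,z,\chi'\to0$. In particular $H=e^{-o(N)}$, so $\Omega_f$ decays
exponentially in $N$. Define
\begin{equation}
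\label{eq:R}
\sigma=\frac\lambda h,\qquad r=\frac UW,\qquad
R=\frac r\sigma=\frac{U_0\,h^{-\kappa/m}}{\lambda W}.
\end{equation}
Lemma~\ref{lem:adiabatic} with $f=1$, applied to the equation for $p$, gives
$p\to\ell$. Hence
\begin{equation}
\label{eq:slow1}
z^2\sim\sigma,\qquad \ell\chi'\sim\sigma,\qquad u\sim3r .
\end{equation}
Both $\sigma'/\sigma=-mx$ and $r'/r=\ell(\chi'-x)$ tend to zero. So we may
apply the lemma to the equation for $x$ with $f=\frac m6\sigma+\ell r$ and
$B_\infty=3$. This gives
\begin{equation}
\label{eq:slow2}
x\sim\sigma\left(\frac m6+\ell R\right).
\end{equation}
We shall combine these relations with the exact equations
\begin{equation}
\label{eq:exact}
(\ln R)'=\ell\chi'-\kappa x,\qquad \left(\frac1\sigma\right)'=\frac{mx}\sigma .
\end{equation}
If $R$ is bounded, then $(1/\sigma)'$ is bounded, and so
$\int^\infty\sigma\,dN=\infty$.

\medskip\noindent\emph{Regimes I and II} ($\kappa\le0$). At late times
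$(\ln R)'\ge\sigma/2$, so $R$ increases. It cannot stay bounded, since then
$\int^\infty\sigma\,dN=\infty$ would force $R\to\infty$. Thus $R\to\infty$,
$x\sim\ell r$ and $\chi'=o(r)$. It follows that
$(1/r)'=\ell(x-\chi')/r\to\lambda$, and therefore
\begin{equation*}
r\sim\frac1{\lambda N},\qquad x\sim\frac1{\ell N},\qquad
\sigma=N^{-m/\ell+o(1)} .
\end{equation*}
Also $\sigma=r/R=o(1/N)$, so $N\eps\to0$. If $\kappa<0$, then $\sigma$ and
hence $\chi'$ are integrable, and $W$ has a positive limit. If $\kappa=0$, then
$R'=\ell\chi'R\sim r$, so $R\sim(\ln N)/\lambda$. By \eqref{eq:R},
$W=U_0/(\lambda R)\sim U_0/\ln N$.

\medskip\noindent\emph{The case $\kappa>0$.} From
\eqref{eq:slow1}--\eqref{eq:exact},
\begin{equation}
\label{eq:Rflow}
\frac{(\ln R)'}\sigma=1+o(1)-\bigl(1+o(1)\bigr)\,\kappa\left(\frac m6+\ell R\right).
\end{equation}
At late times the right-hand side is negative whenever $R\ge2/(\kappa\ell)$.
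So $R$ is bounded and $\int^\infty\sigma\,dN=\infty$. Put
\begin{equation*}
R_*=\left(\frac{6-m\kappa}{6\kappa\ell}\right)_+ .
\end{equation*}
For any $\eta>0$ and all sufficiently large $N$, \eqref{eq:Rflow} gives
$(\ln R)'\le-\frac12\kappa\ell\eta\sigma$ when $R\ge R_*+\eta$, and
$(\ln R)'\ge\frac12\kappa\ell\eta\sigma$ when $0<R\le R_*-\eta$. Hence
$R\to R_*$, and
\begin{equation*}
\left(\frac1\sigma\right)'\to m\left(\frac m6+\ell R_*\right)
=\max\left\{\frac\mu6,\frac m\kappa\right\}=\frac1{2\nu}.
\end{equation*}
We conclude that
\begin{equation}
\label{eq:rates}
\sigma\sim\frac{2\nu}N,\qquad h\sim\frac{\lambda N}{2\nu},\qquad
x=O(N^{-1}),\qquad u=O(N^{-1}),\qquad \eps\sim\frac{z^2}2\sim\frac\nu N .
\end{equation}
This completes the proof of \eqref{eq:nu}.

\medskip\noindent\emph{Regime III} ($0<\kappa<6/m$). Here $R_*>0$ and
$\kappa/m=2\nu$. By \eqref{eq:R}, $W\sim U_0h^{-2\nu}/(\lambda R_*)$, and
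\eqref{eq:rates} turns this into the entry in the table.

\medskip\noindent\emph{Regimes IV and V} ($\kappa\ge6/m$). Now $R\to0$ and
$2\nu=6/\mu$. By \eqref{eq:constraint} and \eqref{eq:rates},
$3-v=O(N^{-1})$. We have
\begin{equation*}
(p-\ell)'=-3(p-\ell)+\eps p-\ell(3-v),
\end{equation*}
so Lemma~\ref{lem:adiabatic} with $f=1/N$ gives $p-\ell=O(N^{-1})$. Thus
$z^2-\ell\chi'=p(p-\ell)/h=O(N^{-2})$. Consider
\begin{equation*}
L=\ln\bigl(Wh^{6/\mu}\bigr)+\frac{2x}m .
\end{equation*}
By \eqref{eq:xu},
\begin{equation*}
L'=-\ell\chi'+\frac2m(3x+x')=\frac{2\ell}mu+\delta,\qquad
\delta=z^2-\ell\chi'+\frac2m\eps x=O(N^{-2}).
\end{equation*}

If $\kappa>6/m$, then \eqref{eq:Rflow} and \eqref{eq:rates} give
$N(\ln R)'\to(6-m\kappa)/\mu<0$. So $R$ decays as a power of $N$, and
$u\sim3R\sigma$ is integrable. Then $L$ converges, and $W\sim CN^{-6/\mu}$.

If $\kappa=6/m$, put $\tilde L=L+\int_N^\infty\delta\,dN$. By \eqref{eq:R},
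$e^{\tilde L}\sim Wh^{6/\mu}=U_0/(\lambda R)$. Therefore
\begin{equation*}
\bigl(e^{\tilde L}\bigr)'=\frac{2\ell}m\,u\,e^{\tilde L}
\sim\frac{6U_0\sigma}{\ell m}\sim\frac{36U_0}{\ell m^3N}.
\end{equation*}
Integrating, and using $h\sim\lambda\mu N/6$, we obtain the entry in the table.

\medskip\noindent\emph{Cosmic time.} In all regimes
$\frac d{dt}(N/H)=1+N\eps\to1+\nu$, so $N/H\sim(1+\nu)t$. Inserting the
asymptotics of $H$, and noting that $\ln N\sim(\ln t)/(1+\nu)$, gives the last
column.
\end{proof}

\section{Constraining $\sigma$CDM solutions at the present epoch}
\label{sec:today}

The results above do not say whether acceleration begins before the present
epoch, which is fixed in \cite{ACM} by $\Omega_{DE}=0.7$ and
$\Omega_r=5\cdot10^{-5}$. We now turn to this question. Throughout this
section the fluid consists of matter and radiation, the initial conditions are
\eqref{eq:data}, and
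\begin{equation}
\label{eq:light}
(1+\lambda)\,\Omega_i\le10^{-4}.
\end{equation}
This says that the fields are initially subdominant and light compared with
$H_i$. For comparison, a cosmological constant has $\Omega_i\approx10^{-20}$ at
the starting point $a_i=10^{-6}$ of \cite{ACM}. By \eqref{eq:phi} and
\eqref{eq:chi}, $\dot\ph$ and $\dot\chi$ are positive for all $N\ge0$.

\subsection{Kinetic energy bound}

Let $E=K+U$ and $\cE=E/H^2=\frac12(x^2+z^2)+u$. Then
\begin{equation}
\label{eq:Eprime}
E'=-6K-W'.
\end{equation}
The first inequality below is a version of the thawing bound of Caldwell and
Linder \cite{CL}. The second one confines the velocity to a ball.

\begin{lemma}
\label{lem:trap}
Let $3\le\Gamma\le6$ and $c\ge\max\{\Gamma/\ell,\,(3\Gamma-6)/m\}$ be
constants. If $3+\eps\le\Gamma$ on an interval $[0,N_1]$, then on that
interval
\begin{equation}
\label{eq:trap}
\ell\chi'v\le\Gamma z^2,\qquad \cE\le cx,\qquad \cE\le2c^2 .
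\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta=\ell v-\Gamma p$. By \eqref{eq:pv},
\begin{equation*}
\Delta'+(3-\eps)\Delta=\ell v\,(3+\eps-\Gamma-\ell\chi')\le0 .
\end{equation*}
Condition \eqref{eq:light} gives $\ell x_i\le2$, so
$\Delta_i=x_i(\ell x_i/2-\Gamma)\le0$. Hence $\Delta\le0$. Multiplying by
$\chi'$ gives the first inequality.

Next let $J=\cE-cx$. By \eqref{eq:Eprime},
$\cE'=2\eps\cE-3(x^2+z^2)+\ell\chi'v$. Together with \eqref{eq:xu} and the
first inequality, this gives
\begin{align*}
J'+(3-\eps)J&=(3+\eps)\cE-3(x^2+z^2)+\ell\chi'v-c\left(\frac m2z^2+\ell u\right)\\
&\le\frac{\Gamma-6}2\,x^2+\frac{3\Gamma-6-cm}2\,z^2+(\Gamma-c\ell)\,u\le0 .
\end{align*}
Initially $J_i=x_i(\frac32x_i-c)\le0$, because $c\ge3/\ell$ and
$\ell x_i\le2$. Hence $J\le0$. Finally, $\cE\le cx\le c\sqrt{2\cE}$ gives
$\cE\le2c^2$.
\end{proof}

Since $\eps\le3$ always, the lemma applies for all $N$ with $\Gamma=6$ and
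$c=\max\{6/\ell,12/m\}$. With \eqref{eq:omega} this proves the following.

\begin{theorem}
\label{thm:bound}
Under \eqref{eq:data} and \eqref{eq:light}, for all $\lambda,\mu>0$ and all
$N\ge0$,
\begin{equation*}
(1+\omega_{DE})\,\Omega_{DE}+2\Omega_U\le
\max\left\{\frac{48}\lambda,\frac{192}\mu\right\}.
\end{equation*}
\end{theorem}

This bound is useful when $\lambda$ is large. When $\lambda$ is smaller than
$\mu$, we use instead that $\chi$ can roll only a short distance.

\begin{lemma}
\label{lem:freeze}
If $\lambda<\mu$, then for all $N\ge0$
\begin{equation}
\label{eq:freeze}
U\le W,\qquad h\chi'\le\frac WU\,\ph',\qquad
W\ge U_0\left(1-\sqrt{\lambda/\mu}\right).
\end{equation}
\end{lemma}

\begin{proof}
Since $\ph,\chi\ge0$ and $m>\ell$, we have $W/h\le U_0e^{-m\ph}\le U$. By
\eqref{eq:phi} and \eqref{eq:chi},
\begin{equation*}
\frac d{dt}\left[a^3(\dot\ph-\dot\chi)\right]
=a^3\left[\frac m2h\dot\chi^2+m\dot\ph\dot\chi+\ell\left(U-\frac Wh\right)\right]\ge0 .
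\end{equation*}
So $\dot\ph\ge\dot\chi$, and $W/U=e^{\ell(\ph-\chi)}$ is nondecreasing from the
value $1$. The function $Q=(W/U)a^3\dot\ph-a^3h\dot\chi$ vanishes initially,
and
\begin{equation*}
\dot Q\ge\frac WU\,\ell a^3U-\ell a^3W=0 .
\end{equation*}
This proves the second inequality, which can be written as
$(e^{\ell\chi})'\le\ell\ph'e^{-(m-\ell)\ph}$. Integration gives
$e^{\ell\chi}\le1+\ell/(m-\ell)=m/(m-\ell)$.
\end{proof}

\subsection{Acceleration today}

\begin{theorem}
\label{thm:today}
Let $\mu\ge10^3$, let $\lambda>0$ be arbitrary, and assume \eqref{eq:data} and
\eqref{eq:light}. Then, at every time at which $\Omega_{DE}\ge0.7$,
\begin{equation}
\label{eq:today}
\omega_{DE}\le-\frac12,\qquad q\le\frac{\Omega_r-0.05}2 .
\end{equation}
If at such a time $\Omega_r<0.05$, the Universe accelerates then and at all
later times.
\end{theorem}

\begin{proof}
With matter and radiation only, \eqref{eq:eps} gives
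\begin{equation}
\label{eq:epsbound}
\eps\le3\Omega_K+2\Omega_f=2+\Omega_K-2\Omega_V .
\end{equation}
In particular $\eps_i<2$, since $K=V$ initially. We first prove the bound on
$\omega_{DE}$, treating two ranges of $\ell$ separately. Note that $m>31$.

\medskip\noindent\emph{Steep potentials, $\ell\ge31/3$.} The constants
$\Gamma=31/6$ and $c=1/2$ satisfy the conditions of Lemma~\ref{lem:trap}. As
long as $\eps\le13/6$, the lemma gives $\cE\le1/2$, hence $\Omega_K\le1/6$, and
then \eqref{eq:epsbound} gives the strict inequality $\eps<13/6$. By
continuity these bounds hold for all $N$. When $\Omega_{DE}\ge0.7$,
\eqref{eq:omega} yields $1+\omega_{DE}\le10/21<1/2$.

\medskip\noindent\emph{Moderate slopes, $\ell\le31/3$.} Now $m\ge3\ell$.
Rescale time so that $U_0=1$, and put $\psi=\ell\ph$, so that $U=e^{-\psi}$.
Lemma~\ref{lem:freeze} and $W\le1$ give
\begin{equation}
\label{eq:Wbounds}
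W\ge\frac23,\qquad 0\le-W'=\ell\chi'W\le\frac{W^2}{Uh}\,\psi'\le e^{-2\psi}\psi' .
\end{equation}
Let $[0,N_*)$ be the maximal interval on which $K<2V$. The estimates that
follow are made on this interval. There $\eps\le2$ by \eqref{eq:epsbound}, so
$H\ge H_ie^{-2N}$.

\emph{The first e-fold.} The speed $s=\sqrt{2K}$ starts from $s_i=2$. The
gradient of the potential has norm $\ell\sqrt{U^2+W^2/h}\le\sqrt2\,\ell$, so
$s'\le-3s+\sqrt2\,\ell/H$. By \eqref{eq:light},
$\eta\equiv\ell/H_i=\sqrt{3\lambda\Omega_i/4}\le10^{-2}$. Hence
\begin{equation*}
s\le2e^{-3N}+\frac{\sqrt2}5\eta e^{2N},\qquad
\psi'\le\frac{\ell s}H\le2\eta e^{-N}+\frac{\sqrt2}5\eta^2e^{4N}.
\end{equation*}
For $N\le1$ this gives $\psi\le2\eta+\frac{\sqrt2}{20}e^4\eta^2<0.021$. So
$V\ge2U>1.9$ and $K\le4-V<2.1$, and therefore $N_*>1$. At $N=1$ we have
$s<0.121$ and $K<0.008$, so
\begin{equation}
\label{eq:start}
Ee^{3\psi/5}=Ke^{3\psi/5}+e^{-2\psi/5}<1.01\qquad\text{at }N=1 .
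\end{equation}

\emph{Later times.} Lemma~\ref{lem:trap} applies with $\Gamma=5$ and
$c=5/\ell$, because $m\ge3\ell$ implies $5/\ell\ge9/m$. Multiply the second
inequality in \eqref{eq:trap} by $3xH^2/c$ and the first by $3H^2/5$. This
gives
\begin{equation*}
3\dot\ph^2\ge\frac35\psi'E,\qquad 3h\dot\chi^2\ge-\frac35W' .
\end{equation*}
The left-hand sides add up to $6K$, so \eqref{eq:Eprime} implies
\begin{equation}
\label{eq:Edecay}
\left(Ee^{3\psi/5}\right)'\le\frac25\,e^{3\psi/5}(-W').
\end{equation}
Write $e^{3\psi/5}=1+(e^{3\psi/5}-1)$ and use the two bounds in
\eqref{eq:Wbounds} for the two terms:
\begin{equation*}
\int_0^{N}e^{3\psi/5}(-W')\,dN\le\frac13+
\int_0^\infty\bigl(e^{3\psi/5}-1\bigr)e^{-2\psi}\,d\psi=\frac{23}{42}.
\end{equation*}
Since $1.01+\frac25\cdot\frac{23}{42}<\frac54$, \eqref{eq:start} and
\eqref{eq:Edecay} give $E\le\frac54U^{3/5}$ for $1\le N<N_*$. The function
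$\frac{15}4U^{3/5}-4U$ has its maximum $81/128$ at $U=(3/4)^5$. Therefore
\begin{equation*}
3K-V=3E-4U-W\le\frac{81}{128}-\frac23<0 .
\end{equation*}
By continuity $K$ cannot reach $2V$, so $N_*=\infty$. Thus $K<V/3$, that is
$\omega_{DE}<-1/2$, for all $N\ge1$. The dark energy density does not increase
and $\rho_f\ge\rho_{f,i}e^{-4N}$, so
\begin{equation}
\label{eq:early}
\frac{\Omega_{DE}}{1-\Omega_{DE}}\le\frac{\Omega_i}{1-\Omega_i}\,e^{4N}.
\end{equation}
By \eqref{eq:light}, $\Omega_{DE}\ge0.7$ is possible only for $N>1$. This
proves the bound on $\omega_{DE}$ in the second range.

\medskip\noindent\emph{The deceleration parameter.} The second inequality in
\eqref{eq:today} follows from $2q=1+\Omega_r+3\omega_{DE}\Omega_{DE}$. If
$\omega_f\ge0$ is the equation of state parameter of the total fluid, then
\begin{equation}
\label{eq:monotone}
\Omega_{DE}'=3\Omega_{DE}(1-\Omega_{DE})(\omega_f-\omega_{DE})>0
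\qquad\text{whenever }\Omega_{DE}\ge0.7 .
\end{equation}
So once $\Omega_{DE}$ has reached $0.7$ it keeps increasing. The ratio
$\rho_r/\rho_f$ never increases, and hence
$\Omega_r=(1-\Omega_{DE})\rho_r/\rho_f$ does not increase either. This proves
the last statement.
\end{proof}

It remains to check that the present day values can be reached.

\begin{corollary}
\label{cor:exist}
Let $\mu\ge10^3$ and $\lambda>0$, and let $\Omega_i>0$ satisfy
\eqref{eq:light}. The initial ratio of radiation to matter can be chosen so
that the solution passes through $\Omega_{DE}=0.7$, $\Omega_r=5\cdot10^{-5}$.
From that moment on $q<-0.024$. If $\Omega_i$ is small enough, this solution
starts in the radiation dominated era.
\end{corollary}

\begin{proof}
Let $\theta\in[0,1]$ be the initial value of $\rho_r/\rho_f$. By
Theorem~\ref{thm:global} and \eqref{eq:monotone}, $\Omega_{DE}$ crosses $0.7$
at exactly one time $N_0$, and does so transversally. So $N_0$ and
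$\Omega_r(N_0)$ depend continuously on $\theta$. The latter equals $0$ at
$\theta=0$ and $0.3$ at $\theta=1$, and thus takes the value
$5\cdot10^{-5}$. The bound on $q$ is \eqref{eq:today}. By \eqref{eq:early},
$N_0\to\infty$ as $\Omega_i\to0$. The initial ratio of radiation to matter is
$e^{N_0}$ times the present one, so it tends to infinity.
\end{proof}

\section{Discussion}
\label{sec:disc}

Theorems~\ref{thm:global} and~\ref{thm:laws} do not contradict the numerical
solutions of \cite{ACM}, which describe the evolution up to the present. They
show that the transition to acceleration at $\lambda=10$, $\mu=1$ is only
delayed. For $\mu=1$ we have $\lambda_*=49$. The five values $\lambda<1$ used
in \cite{ACM} belong to regime I and end in de Sitter expansion. The other
five belong to regime III. For $\lambda=10$ one finds
$\nu=(\sqrt{10}-1)/2\approx1.08$, and $\ln a$ grows as $t^{0.48\ldots}$. A law
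of this form is known as intermediate inflation \cite{Barrow}. Here it arises
from purely exponential couplings.

The kinetic interaction was found in \cite{ACM} to stay close to $h_{22}=1$
until recent times. In the future it controls the expansion. Both terms on the
right-hand side of \eqref{eq:phi} push $\ph$ towards larger $h_{22}$, and this
lowers the effective squared slope $\sigma=\lambda/h_{22}$ of $W$. In regimes
I and II the push comes mainly from the potential $U$. In regime III the two
terms are comparable. In regimes IV and V the centrifugal term dominates, and
$\sigma\sim6/(\mu N)$ no longer depends on $\lambda$. This is why $\nu$
saturates at $3/\mu$. It also means that $|\nabla V|/V\to0$ along every
solution. The model therefore does not give eternal acceleration with a large
covariant gradient, as the non-geodesic solutions of \cite{ST,CRS,CDP} do.

It is interesting to compare the model with $\Lambda$CDM at large $\lambda$,
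where \cite{ACM} expected the fields to behave as stiff matter. For
$\lambda\ge\mu/4$, Theorem~\ref{thm:bound} gives
$1+\omega_{DE}\le192/(\mu\,\Omega_{DE})$ throughout the evolution. So for large
$\mu$ and initially light fields, arbitrarily steep potentials have
$\omega_{DE}$ close to $-1$ whenever dark energy is important.

Some lower bound on $\mu$ is needed in Theorem~\ref{thm:today}. At $\mu=0$ the
data \eqref{eq:data} give $\ph=\chi$, and the model reduces to one canonical
field with squared slope $\lambda/2$. For $\lambda=5$ and a dust background,
the attractor has $\Omega_{DE}=1$ and $q=1/4$ \cite{CLW}. By continuous
dependence on the parameters over a finite time, solutions with small $\mu$
and little radiation also pass through states with $\Omega_{DE}>0.7$,
$\Omega_r<0.05$ and $q>0$. The value $10^3$ itself comes from our estimates,
and we do not expect it to be optimal. What matters is that it does not depend
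on $\lambda$, whereas the non-geodesic attractor requires $\mu>4\lambda$.

\section{Conclusion and future work}
\label{sec:concl}

We have determined the late time behavior of all expanding solutions of the
$\sigma$CDM model. Any positive kinetic coupling leads to eternal
acceleration, for any slope of the potential. The expansion follows one of
five laws, separated by the curves $\lambda=\mu$ and
$\lambda=(\mu+6)^2/\mu$. For $\mu\ge10^3$ and initially light fields,
acceleration begins before the present epoch for every $\lambda$. The
restriction on $\lambda$ found in \cite{ACM} is thus removed by a single
choice of the kinetic coupling.

Two questions remain. The first is the least value of $\mu$ above which
acceleration today holds for all $\lambda$. The second is the comparison with
observations. Our results concern the homogeneous background, and
$\omega_{DE}\le-1/2$ is a criterion for acceleration rather than a fit to
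data. Such a fit, together with a study of perturbations, should include the
region of large $\lambda$ and $\mu$.

\end{document}
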